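\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\DMA}{\mathrm{DMA}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\np}[1]{\langle #1\rangle}
\newcommand{\bt}{\mathbf t}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[The Domain of the Monge-Amp\`ere Operator]{The Domain of the Monge-Amp\`ere Operator on Compact K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

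\begin{document}

\begin{abstract}
Let $(X,\omega)$ be a compact K\"ahler manifold. We characterize the domain of definition of the complex Monge-Amp\`ere operator on $X$: an $\omega$-psh function belongs to it exactly when it is locally bounded below by the sum of a function in the B\l ocki-Cegrell class and a function of full mass. It follows that this domain is convex, stable under maxima, and independent of the K\"ahler form, and that the pluripolar part of the Monge-Amp\`ere measure is carried by the polar set of the potential. This answers several questions of Coman-Guedj-Zeriahi.

Along the way, we determine all limits of Monge-Amp\`ere measures along decreasing approximations of an arbitrary $\omega$-psh function, solving the compact version of a problem of Bedford.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X^n,\omega)$ be a connected compact K\"ahler manifold, of volume $V:=\int_X\omega^n$. By the work of Bedford and Taylor \cite{BT82}, every bounded $\omega$-psh function $u$ has a Monge-Amp\`ere measure $\omega_u^n=(\omega+dd^cu)^n$, which varies continuously along uniformly bounded decreasing sequences. An unbounded function can always be approximated from above by bounded ones, but the resulting measures need not converge, and different approximations can give different limits. The functions for which this does not happen were singled out by Coman, Guedj, and Zeriahi \cite{CGZ}:

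\begin{defn}
For $\vp\in\PSH(X,\omega)$, let $\mathcal C(\vp)$ be the set of all measures which are weak limits of $\omega_{\vp_j}^n$ for some sequence of bounded $\omega$-psh functions $\vp_j\searrow\vp$. We say that $\vp$ lies in the {\bf domain of definition} $\DMA(X,\omega)$ if $\mathcal C(\vp)$ has exactly one element, which is then denoted $\MA(\vp)$.
\end{defn}

The corresponding class $\mathcal D(\Omega)$ on an open set $\Omega\subset\C^n$ has been understood since the work of Cegrell \cite{Ceg} and B\l ocki \cite{Bl04,Bl06}. On a compact manifold the situation is different, because the total mass is fixed by cohomology. The class $\DMA(X,\omega)$ contains the functions whose local potentials lie in $\mathcal D$. It also contains the class $\mathcal E(X,\omega)$ of functions with full non-pluripolar mass \cite{GZ07}, whose local potentials often do not. Sufficient conditions for membership, and obstructions coming from Lelong numbers, are given in \cite{CGZ}.

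The following questions of Coman-Guedj-Zeriahi appear as Questions 5, 6, and 11 in the problem list of Dinew-Guedj-Zeriahi \cite{DGZ}. How can $\DMA(X,\omega)$ be characterized? Is it convex, and does it contain $\max\{\vp,\psi\}$ whenever it contains $\vp$? If $\vp\in\DMA(X,\omega)$ and $\MA(\vp)$ does not charge $\{\vp=-\infty\}$, must $\vp$ lie in $\mathcal E(X,\omega)$? To our knowledge, all of them have remained open, even for surfaces.

Our main result says that the two known sources of examples account for the whole class:

\begin{thm}\label{main_intro}
(Theorem \ref{main}) A function $\vp\in\PSH(X,\omega)$ belongs to $\DMA(X,\omega)$ if and only if every point of $X$ has a neighborhood $U$ on which:
\[
\vp\geq f+e\qquad\text{for some } f\in\mathcal D(U)\text{ and } e\in\mathcal E(X,\omega).
\]
\end{thm}

The other questions then have positive answers. Below, $\np{\omega_\vp^n}$ is the non-pluripolar product.

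\begin{thm}\label{cor_intro}
(Corollary \ref{consequences}) The set $\DMA(X,\omega)$ is convex, and contains every $\omega$-psh function which is less singular than one of its elements. For $\vp\in\DMA(X,\omega)$ we have:
\[
\MA(\vp)=\np{\omega_\vp^n}+\nu_\vp,
\]
where $\nu_\vp$ is a positive measure carried by $\{\vp=-\infty\}$. In particular, $\vp\in\mathcal E(X,\omega)$ if $\MA(\vp)$ does not charge this set. Neither membership in $\DMA(X,\omega)$ nor the measure $\nu_\vp$ depends on the K\"ahler form for which $\vp$ is $\omega$-psh.
\end{thm}

The last statement for the class $\mathcal E(X,\omega)$, and the first two for the class $\mathcal D(\Omega)$, are familiar; the difficulty here is that there is no energy estimate for a general element of $\DMA(X,\omega)$ to start from. Instead, we study how the mass missed by the non-pluripolar product is distributed over $X$.

\begin{defn}\label{defect}
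The {\bf defect} of $u\in\PSH(X,\omega)$ is $\ell(u):=V-\int_X\np{\omega_u^n}$. The {\bf defect of $\vp$ along a compact set $K$} is:
\[
L_\vp(K):=\inf\{\ell(v)\ |\ v\in\PSH(X,\omega),\ v\leq\vp+O(1)\text{ near }K\}.
\]
\end{defn}

Bedford asked for a description of the cluster points of Monge-Amp\`ere measures along decreasing approximations of an arbitrary psh function (\cite[p. 69]{Bed}, \cite[Question 1]{DGZ}). His question was posed on domains in $\C^n$, which we do not treat. On a compact K\"ahler manifold, the set function $L_\vp$ gives a complete answer:

\begin{thm}\label{cluster_intro}
(Theorem \ref{cluster}) For every $\vp\in\PSH(X,\omega)$, the set $\mathcal C(\vp)$ consists exactly of the measures $\np{\omega_\vp^n}+\nu$ such that:
\[
\nu\geq0,\qquad \nu(X)=\ell(\vp),\qquad \nu(K)\leq L_\vp(K)\ \text{ for all compact }K\subseteq X.
\]
In particular, $\mathcal C(\vp)$ is convex.
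\end{thm}

Combined with a gluing argument, this shows that $\vp\in\DMA(X,\omega)$ exactly when $L_\vp$ is dominated by a finite measure.

To get from there to Theorem \ref{main_intro}, we use an idea from McCleerey's work on plurisupported currents. He shows in \cite[Lemma 3.1 and Theorem 3.2]{McC} that the mass lost by a potential $\psi$ controls the mass lost by the envelope of $\psi-\eta$, taken in a smaller cohomology class. The reason is that the Monge-Amp\`ere measure of this envelope is dominated by that of $\psi$; this builds on \cite{WN1} and \cite{DDL2,DDL4}. We apply the same mechanism with one of the two classes replaced by the zero class on a coordinate ball, and we do so in both directions. Passing from $X$ to the ball, the envelope of $\vp-e$, for a suitable $e$ of full mass, produces the function $f$ in Theorem \ref{main_intro}. Passing from the ball to $X$, we bound $L_\vp$ by the pluripolar part of $(dd^cf)^n$. This second step is a variant of the subextension theorems of Cegrell-Ko\l odziej-Zeriahi \cite{CKZ}. The localized envelopes that we use to compute $L_\vp$ are global analogues of those in \cite{Ceg} and of the residual functions of Rashkovskii \cite{Ras}.

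Finally, on surfaces \cite[Question 5.3]{CGZ} asks how $\DMA(X,\omega)$ compares with the class of potentials whose current $\omega_\vp$ charges no pluripolar set. It is suggested in \cite[Remark 2.8]{McC} that the two should agree. Only one inclusion is true:

\begin{thm}\label{surface_intro}
(Proposition \ref{inclusion} and Example \ref{drift}) If $\vp\in\DMA(X,\omega)$, then $\int_X\np{\omega_\vp^{n-1}}\wedge\omega=V$. The converse fails on $\CP^2$.
\end{thm}

The paper is organized as follows. Section 2 recalls the results we need and establishes the elementary properties of $L_\vp$. Theorem \ref{cluster_intro} is proved in Section 3, and Theorems \ref{main_intro} and \ref{cor_intro} in Section 4. Section 5 contains the proof of Theorem \ref{surface_intro}.

We close the introduction with our conventions. We set $dd^c=\frac{i}{2\pi}\partial\ov\partial$, and psh functions are never identically $-\infty$. We say that $\psi$ is less singular than $\vp$ if $\psi\geq\vp-C$ for a constant $C$. A {\bf ball} $G\subset X$ is a Euclidean ball which is relatively compact in a coordinate chart. On such a ball we always fix a function $\rho\leq0$, smooth near $\ov G$, with $dd^c\rho=\omega$. An inequality between quasi-psh functions which holds almost everywhere on an open set holds everywhere on it. Because of this, each envelope below is itself a member of the family that defines it.

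\section{The Local Defect}

We first list the standard facts on which the paper relies. We then express $L_\vp$ through envelopes, and prove a gluing inequality for it.

\subsection{Background}

The non-pluripolar product is multilinear, closed, local in the plurifine topology, and charges no pluripolar set \cite{BT87,BEGZ}. Its total mass does not decrease when one of the potentials is replaced by a less singular one \cite{WN2}, \cite[Theorem 1.1]{DDL2}. In particular:
\begin{equation}\label{monotone}
u\leq v+O(1)\quad\Longrightarrow\quad \ell(u)\geq\ell(v).
\end{equation}
Every $\omega$-psh function is a decreasing limit of smooth ones \cite{Dem,BK}.

The class $\mathcal E(X,\omega)=\{\ell=0\}$ is convex \cite{GZ07}. By \cite[Lemma 4.3]{DDL4}, if $e\in\mathcal E(X,\omega)$ and $b>1$, then $be$ has an $\omega$-psh minorant. Since any two K\"ahler forms are comparable, for every K\"ahler form $\omega'$ we get:
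\begin{equation}\label{negligible}
\text{for each }\e>0\text{ there is }e_\e\in\PSH(X,\omega')\text{ with }\e e_\e\leq e.
\end{equation}

We need two local facts about bounded $\omega$-psh functions, both also valid for $\omega=0$; see \cite{BT82} and \cite{GZbook}.

\begin{enumerate}[(A)]
\item (Balayage) Suppose $u(x)<c$. For every small enough ball $B$ centered at $x$, there is a bounded $\omega$-psh function $\widehat u\geq u$ with $\widehat u=u$ off $B$, and with $\widehat u\leq c$ and $\omega_{\widehat u}^n=0$ on $B$.
\item (Contact inequality) If $u\leq v$, then $\one_{\{u=v\}}\omega_u^n\leq\omega_v^n$.
\end{enumerate}

The next lemma is the usual cut-off argument, as in \cite{DDL2}. For $R\geq0$, put:
\[
\theta_R(s):=1+\max\{s,-R-1\}-\max\{s,-R\},
\]
so that $0\leq\theta_R\leq1$, with $\theta_R=1$ on $[-R,\infty)$ and $\theta_R=0$ on $[-\infty,-R-1]$.

\begin{lem}\label{cutoff}
Suppose that the $u_j$ are bounded $\omega$-psh functions decreasing to $u\in\PSH(X,\omega)$. Then $\theta_R(u_j)\omega_{u_j}^n\to\theta_R(u)\np{\omega_u^n}$ weakly. If moreover $\omega_{u_j}^n\to\mu$, then:
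\begin{enumerate}
\item $\mu-\np{\omega_u^n}$ is a positive measure of total mass $\ell(u)$.
\item This measure vanishes on any open set $O$ for which there is an $R$ such that $\omega_{u_j}^n(O\cap\{u_j<-R\})=0$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
By plurifine locality, we may replace $u_j$ and $u$ by their maxima with $-R-2$ in the first statement. It then follows from the monotone convergence theorem of \cite{BT82}, since $\theta_R(u_j)$ is a difference of two uniformly bounded decreasing sequences of $\omega$-psh functions. Thus $\mu\geq\theta_R(u)\np{\omega_u^n}$, and letting $R\to\infty$ gives (1). In (2), we have $\omega_{u_j}^n=\theta_R(u_j)\omega_{u_j}^n$ on $O$, and so $\mu\leq\np{\omega_u^n}$ there.
\end{proof}

Now let $G$ be a ball. Following \cite{Ceg}, $\mathcal E_0(G)$ is the class of bounded psh functions on $G$ with zero boundary values and finite Monge-Amp\`ere mass, and $\mathcal F(G)$ is the class of decreasing limits of sequences in $\mathcal E_0(G)$ with bounded masses. The class $\mathcal D$ is a convex cone, it contains $\mathcal F$, and $(dd^c\cdot)^n$ is continuous along decreasing sequences in it. We will use the following.

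\begin{enumerate}[(A)]
\setcounter{enumi}{2}
\item \cite{Ceg,Bl06} If $f\in\mathcal D(G)$ is negative and $U\Subset G$ is open, then the largest negative psh function $g$ on $G$ with $g\leq f$ on $U$ belongs to $\mathcal F(G)$, and $(dd^cg)^n$ is supported in $\ov U$.
\item \cite{Ceg} If $g\in\mathcal F(G)$, then $(dd^cg)^n$ has finite mass, and there are $g_j\in\mathcal E_0(G)\cap C(\ov G)$ decreasing to $g$. For every bounded psh function $h\leq0$, we have $\int_Gh(dd^cg_j)^n\to\int_Gh(dd^cg)^n$.
\item \cite[Lemma 4.1]{ACCP} If $f\leq g\leq0$ are in $\mathcal D(G)$ and $A$ is a pluripolar Borel set, then $\int_A(dd^cg)^n\leq\int_A(dd^cf)^n$.
\end{enumerate}

For $f\in\mathcal D$, we abbreviate:
\[
\lambda_f:=\one_{\{f=-\infty\}}(dd^cf)^n.
\]

\subsection{Localized Envelopes}

Adding a constant to $\vp$ does not change $\mathcal C(\vp)$ or $L_\vp$, so we will assume that $\vp\leq0$ from now on. For an open set $U\subseteq X$, define:
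\[
\vp_U:=\sup\{v\in\PSH(X,\omega)\ |\ v\leq0\text{ on }X,\ v\leq\vp\text{ on }U\}.
\]
Then $\vp\leq\vp_U\leq0$, and $\vp_U=\vp$ on $U$. If $v\leq\vp+O(1)$ on $U$, then $v\leq\vp_U+O(1)$ on $X$. Thus \eqref{monotone} gives:
\begin{equation}\label{openclosed}
L_\vp(K)=\inf_{U\supseteq K}\ell(\vp_U)\qquad\text{and}\qquad\ell(\vp_U)\leq L_\vp(\ov U).
\end{equation}
It is immediate from Definition \ref{defect} that $L_\psi\leq L_\vp$ if $\psi$ is less singular than $\vp$.

The defect along a set and along its complement can add up to more than $\ell(\vp)$. The excess is controlled by the defect along the common boundary:

\begin{lem}\label{gluing}
For every open set $B\subseteq X$:
\[
L_\vp(\ov B)+L_\vp(X\setminus B)\leq\ell(\vp)+L_\vp(\partial B).
\]
\end{lem}
\begin{proof}
Let $S$ be an open neighborhood of $\partial B$, and set $U:=B\cup S$ and $U':=(X\setminus\ov B)\cup S$. These open sets cover $X$, and their intersection is $S$. As $\vp_S=\vp$ on $S$, we can define $\omega$-psh functions by:
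\[
u:=\begin{cases}\vp&\text{on }U\\ \vp_S&\text{on }U'\end{cases}
\qquad\text{and}\qquad
u':=\begin{cases}\vp_S&\text{on }U\\ \vp&\text{on }U'.\end{cases}
\]
By locality, $\np{\omega_u^n}+\np{\omega_{u'}^n}=\np{\omega_\vp^n}+\np{\omega_{\vp_S}^n}$. Since $u=\vp$ near $\ov B$ and $u'=\vp$ near $X\setminus B$, we obtain:
\[
L_\vp(\ov B)+L_\vp(X\setminus B)\leq\ell(u)+\ell(u')=\ell(\vp)+\ell(\vp_S).
\]
Now take the infimum over $S$.
\end{proof}

\section{Limits of Monge-Amp\`ere Measures}

In this section we prove Theorem \ref{cluster_intro}. That the conditions on $\nu$ are necessary is easy. To see that they are sufficient, we truncate $\vp$ at different depths on different small sets, and then adjust the depths until each set receives the prescribed mass. The argument is modeled on the classical solutions of discrete Minkowski and transport problems, and the inequalities $\nu(K)\leq L_\vp(K)$ play the role of Hall's marriage condition.

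\subsection{Truncation at Several Depths}

We begin with a way to recognize elements of $\mathcal C(\vp)$.

\begin{lem}\label{recognize}
Suppose that $T_k\to\infty$, that the $u_k$ are bounded $\omega$-psh functions with $\vp\leq u_k\leq\max\{\vp,-T_k\}$, and that $\omega_{u_k}^n\to\mu$. Then there are smooth $\omega$-psh functions $\vp_j\searrow\vp$ with $\omega_{\vp_j}^n\to\mu$.
\end{lem}
\begin{proof}
Fix a distance inducing the weak topology on measures of mass $V$, and continuous functions $h_j>\vp$ which decrease to $\vp$. Put $\vp_0:=h_0$. Given a continuous $\vp_{j-1}>\vp$, let $h:=\min\{\vp_{j-1},h_j\}$. For large $k$, we have $u_k<h$, and $\omega_{u_k}^n$ is within $1/j$ of $\mu$. Approximate $u_k$ by a strictly decreasing sequence of smooth $\omega$-psh functions. By compactness, these are eventually smaller than $h$, and their measures converge to $\omega_{u_k}^n$. Hence one of them satisfies $\vp<\vp_j<h$, with $\omega_{\vp_j}^n$ within $2/j$ of $\mu$.
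\end{proof}

Fix open sets $U_1,\ldots,U_N$ and a number $T\geq0$. For $\bt=(t_1,\ldots,t_N)\in[T,\infty)^N$, let $u_\bt$ be the largest $\omega$-psh function such that:
\[
u_\bt\leq\max\{\vp,-T\}\ \text{ on }X,\qquad u_\bt\leq\max\{\vp,-t_i\}\ \text{ on }U_i,\quad1\leq i\leq N.
\]
We have $u_\bt\geq\max\{\vp,-\max_it_i\}$, so $u_\bt$ is bounded. It is decreasing in each $t_i$, and $|u_\bt-u_{\bt'}|\leq\max_i|t_i-t_i'|$. By Stokes' theorem, for a smooth function $\chi$ this gives:
\begin{equation}\label{lipschitz}
\left|\int_X\chi\,(\omega_{u_\bt}^n-\omega_{u_{\bt'}}^n)\right|\leq C_\chi\max_i|t_i-t'_i|,
\end{equation}
with $C_\chi$ independent of $\bt$ and $\bt'$. Also, $u_\bt=\vp$ on $\{\vp>-T\}$, so plurifine locality shows that:
\[
\omega_{u_\bt}^n\geq\sigma_T:=\one_{\{\vp>-T\}}\np{\omega_\vp^n}.
\]

When some of the depths go to infinity, the defect of the limit is trapped in the corresponding sets:

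\begin{lem}\label{trap}
Let $I\subseteq\{1,\ldots,N\}$ be non-empty, and set $W:=\bigcup_{i\in I}U_i$. Suppose that $t_i^k\nearrow\infty$ for $i\in I$, and that $t^k_i$ is independent of $k$ for $i\notin I$. Write $u_k:=u_{\bt^k}$ and $u:=\lim_k u_k$.
\begin{enumerate}
\item If $\mu$ is a weak cluster point of $\omega_{u_k}^n$, then $\mu-\np{\omega_u^n}$ is supported in $\ov W$.
\item If $\chi\geq0$ is continuous and equal to $1$ on $\ov W$, then:
\[
\liminf_{k\to\infty}\int_X\chi\,(\omega_{u_k}^n-\sigma_T)\geq\ell(\vp_W).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Choose $R\geq T$ which bounds the $t_i^k$ with $i\notin I$. Suppose that $x\notin\ov W$ and $u_k(x)<-R$, and apply (A) with $c=-R$ on a ball disjoint from $\ov W$. The resulting function satisfies all the constraints defining $u_k$, so it equals $u_k$. Hence $\omega_{u_k}^n$ vanishes on $\{u_k<-R\}\setminus\ov W$, and (1) follows from Lemma \ref{cutoff}.

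The limit $u$ satisfies $\vp\leq u\leq0$, and equals $\vp$ on $W\cup\{\vp>-T\}$. Therefore $u\leq\vp_W$ and $\np{\omega_u^n}\geq\sigma_T$. For any cluster point $\mu$, part (1) now gives:
\[
\int_X\chi\,(\mu-\sigma_T)\geq\int_X\chi\,(\mu-\np{\omega_u^n})=\ell(u)\geq\ell(\vp_W).\qedhere
\]
\end{proof}

\subsection{Prescribing the Defect}

Let $\mathcal N(\vp)$ denote the set of positive Borel measures $\nu$ on $X$ with $\nu(X)=\ell(\vp)$ and $\nu(K)\leq L_\vp(K)$ for all compact $K$.

\begin{thm}\label{cluster}
For every $\vp\in\PSH(X,\omega)$, we have:
\[
\mathcal C(\vp)=\np{\omega_\vp^n}+\mathcal N(\vp),
\]
and each element of this set arises from a decreasing sequence of smooth $\omega$-psh functions. Moreover, for each compact set $K$:
\begin{equation}\label{attained}
L_\vp(K)=\max\{\nu(K)\ |\ \nu\in\mathcal N(\vp)\}.
\end{equation}
\end{thm}
\begin{proof}
{\it Step 1: The conditions are necessary.} Suppose that bounded $\vp_j\searrow\vp$ satisfy $\omega_{\vp_j}^n\to\np{\omega_\vp^n}+\nu$. After subtracting a constant from all of these functions, we may assume $\vp_j\leq0$. By Lemma \ref{cutoff}, $\nu$ is positive and has mass $\ell(\vp)$.

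Let $U$ be open. The bounded functions $(\vp_j)_U$ decrease to $\vp_U$. Along a subsequence, their measures converge to $\np{\omega_{\vp_U}^n}+\nu'$, where $\nu'\geq0$ has mass $\ell(\vp_U)$. Since $(\vp_j)_U=\vp_j$ on $U$, we have $\nu=\nu'$ on $U$. So $\nu(U)\leq\ell(\vp_U)$, and \eqref{openclosed} shows that $\nu\in\mathcal N(\vp)$.

{\it Step 2: Choosing the depths.} Let $\nu\in\mathcal N(\vp)$, and fix $\delta>0$ and $T>0$. Choose disjoint non-empty compact sets $K_1,\ldots,K_N$, of diameter less than $\delta$, such that $\nu(X\setminus\bigcup_iK_i)<\delta$. Then choose open sets $U_i\supseteq K_i$ and smooth functions $0\leq\chi_i\leq1$ with $\chi_i=1$ on $\ov U_i$, whose supports are disjoint and have diameter less than $\delta$. Set:
\[
a_i:=\nu(K_i),\qquad\e:=\delta/N,\qquad M_i(\bt):=\int_X\chi_i\,(\omega_{u_\bt}^n-\sigma_T).
\]
We claim that there is a $\bt\in[T,\infty)^N$ such that:
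\begin{equation}\label{fed}
M_i(\bt)\geq a_i-\e\qquad\text{for all }i.
\end{equation}

For an integer $R>T$, consider the self-map of $[T,R]^N$ whose $i^{\text{th}}$ component at $\bt$ is the point of $[T,R]$ nearest to $t_i+a_i-\e-M_i(\bt)$. It is continuous by \eqref{lipschitz}, so by Brouwer's theorem it has a fixed point $\bt^R$. At this point:
\begin{equation}\label{fixed}
t_i^R>T\ \Longrightarrow\ M_i(\bt^R)\leq a_i-\e,\qquad\quad t_i^R<R\ \Longrightarrow\ M_i(\bt^R)\geq a_i-\e.
\end{equation}
If the $\bt^R$ stay bounded as $R\to\infty$, the second implication proves the claim.

Suppose they do not. Along a subsequence, $t_i^R$ increases to $\infty$ for $i$ in a non-empty set $I$, and converges for $i\notin I$. By \eqref{lipschitz}, replacing the convergent coordinates by their limits changes each $M_i$ by $o(1)$. We can therefore apply Lemma \ref{trap}, with $\chi=\sum_{i\in I}\chi_i$, to get:
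\[
\liminf\sum_{i\in I}M_i(\bt^R)\geq\ell(\vp_W)\geq L_\vp\Big(\bigcup_{i\in I}K_i\Big)\geq\sum_{i\in I}a_i.
\]
This contradicts the first implication in \eqref{fixed}, and the claim follows.

{\it Step 3: The conditions are sufficient.} Take $\bt$ as in \eqref{fed}. Let $\tau:=\omega_{u_\bt}^n-\sigma_T\geq0$, and let $\eta_T$ be the mass of $\np{\omega_\vp^n}-\sigma_T$, so that $\tau(X)=\ell(\vp)+\eta_T$. Writing $r:=\tau(X)-\sum_iM_i(\bt)\geq0$, we see from \eqref{fed} that:
\[
r+\sum_i|M_i(\bt)-a_i|\leq\tau(X)-\sum_ia_i+2N\e\leq\eta_T+3\delta.
\]
Pick points $x_i\in K_i$, and let $g$ be a $1$-Lipschitz function with $|g|\leq1$. Then:
\[
\Big|\int_Xg\,d\tau-\sum_ig(x_i)M_i(\bt)\Big|\leq\delta V+r,\qquad\Big|\int_Xg\,d\nu-\sum_ig(x_i)a_i\Big|\leq\delta V+\delta.
\]
Combining these gives:
\[
\Big|\int_Xg\,\big(\omega_{u_\bt}^n-\np{\omega_\vp^n}-\nu\big)\Big|\leq2\eta_T+(2V+4)\delta.
\]
Now $\eta_T\to0$ as $T\to\infty$, and $\vp\leq u_\bt\leq\max\{\vp,-T\}$. Letting $\delta\to0$ and $T\to\infty$, we conclude by Lemma \ref{recognize}.

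{\it Step 4: The maximum is attained.} Let $K$ be compact. Choose continuous functions $\chi_k\searrow\one_K$, each equal to $1$ on the closure of an open neighborhood of $K$. Apply Lemma \ref{trap} to this neighborhood, with $N=1$ and $T=k$. We obtain bounded $\omega$-psh functions $u_k$ with $\vp\leq u_k\leq\max\{\vp,-k\}$ and:
\[
\int_X\chi_k\,(\omega_{u_k}^n-\sigma_k)\geq L_\vp(K)-1/k.
\]
By Lemma \ref{recognize} and Step 1, a subsequence of the positive measures $\omega_{u_k}^n-\sigma_k$ converges to some $\nu\in\mathcal N(\vp)$. Since $\chi_m\geq\chi_k$ for $k\geq m$, we have $\int_X\chi_m\,d\nu\geq L_\vp(K)$ for every $m$. Hence $\nu(K)\geq L_\vp(K)$, proving \eqref{attained}.
\end{proof}

\begin{exmp}
Let $D=\{s=0\}$ be a prime divisor, and let $\vp=c\log|s|_h^2$, where $h$ is a smooth metric and $c>0$ is small enough that $\vp$ is $\omega$-psh. If $v\leq\vp+O(1)$ on an open set meeting $D$, then Siu's theorem \cite{Siu} shows that $v-\vp$ is quasi-psh on $X$, and so is bounded above. Thus $L_\vp(K)=\ell(\vp)$ if $K$ meets $D$, while $L_\vp(K)=0$ otherwise. It follows that $\mathcal N(\vp)$ consists of {\it all} positive measures on $D$ of mass $\ell(\vp)$.
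\end{exmp}

\section{The Domain of Definition}

We now determine when $\mathcal N(\vp)$ is a single point. We first give a criterion in terms of $L_\vp$. We then transfer mass between $X$ and a ball, once in each direction, to translate this criterion into Theorem \ref{main_intro}.

\subsection{A Numerical Criterion}

For $\vp\in\DMA(X,\omega)$, we write $\nu_\vp:=\MA(\vp)-\np{\omega_\vp^n}$.

\begin{prop}\label{criterion}
If $\vp\in\DMA(X,\omega)$, then $L_\vp(K)=\nu_\vp(K)$ for all compact $K$. Conversely, suppose that each point has a neighborhood $U$ carrying a Radon measure $\lambda$ with $L_\vp(K)\leq\lambda(K)$ for all compact $K\subset U$. Then $\vp\in\DMA(X,\omega)$.
\end{prop}
\begin{proof}
The first statement is \eqref{attained}. For the converse, let $B\Subset U$ be open with $\lambda(\partial B)=0$, so that $L_\vp(\partial B)=0$. For any $\nu\in\mathcal N(\vp)$, Lemma \ref{gluing} gives:
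\[
\nu(B)=\ell(\vp)-\nu(X\setminus B)\geq\ell(\vp)-L_\vp(X\setminus B)\geq L_\vp(\ov B)\geq\nu(B).
\]
So $\nu(B)=L_\vp(\ov B)$ is independent of $\nu$. Every open subset of $U$ is an increasing union of such sets $B$, and hence all elements of $\mathcal N(\vp)$ agree on $U$. As $\mathcal C(\vp)$ is non-empty by weak compactness, Theorem \ref{cluster} finishes the proof.
\end{proof}

A first consequence is that the singularities of a function in $\DMA(X,\omega)$ can be confined to a small set, up to a function of full mass.

\begin{lem}\label{confine}
Let $\vp\in\DMA(X,\omega)$, and let $U\Subset U'$ be open sets. Then $u:=\vp_U$ belongs to $\DMA(X,\omega)$, and there is an $e\in\mathcal E(X,\omega)$ with $e\leq0$ and $e=u$ on $X\setminus\ov{U'}$.
\end{lem}
\begin{proof}
Since $u\geq\vp$, we have $L_u\leq L_\vp=\nu_\vp$, so $u\in\DMA(X,\omega)$ by Proposition \ref{criterion}. Apply Lemma \ref{trap} with $N=1$, $U_1=U$, and $T=0$. The limit function there is $u$, and we conclude that $\nu_u$ is supported in $\ov U$.

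Now set $O:=X\setminus\ov{U'}$ and $e:=u_O$. The set $\ov O$ is disjoint from $\ov U$, so by \eqref{openclosed}:
\[
\ell(e)\leq L_u(\ov O)=\nu_u(\ov O)=0.\qedhere
\]
\end{proof}

\subsection{From the Manifold to a Ball}

The following is an analogue of \cite[Lemma 3.1]{McC} in which the envelope solves a Dirichlet problem. Subtracting the function $e$ from Lemma \ref{confine} is what supplies the zero boundary values.

\begin{prop}\label{descend}
Let $\vp\in\DMA(X,\omega)$, let $G$ be a ball, and let $U\Subset G$ be open. Then there are $f\in\mathcal F(G)$ and $e\in\mathcal E(X,\omega)$ such that, on $U$:
\[
f+e\leq\vp\leq f-\rho\qquad\text{and}\qquad(dd^cf)^n\leq\MA(\vp).
\]
\end{prop}
\begin{proof}
Choose $U\Subset U'\Subset G$, and let $u$ and $e$ be as in Lemma \ref{confine}. Take smooth $\omega$-psh functions $u_j\searrow u$, and define:
\[
f_j:=\sup\{v\in\PSH(G)\ |\ v\leq0,\ v+e\leq u_j\text{ on }G\}.
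\]
The sequence $f_j$ is decreasing. The function $u+\rho$ is a competitor, so $f_j\geq u+\rho$. Off $\ov{U'}$ we have $e=u\leq u_j$, so a large multiple of the defining function $|z|^2-r^2$ of $G$ is also a competitor. Hence $f_j$ is bounded and tends to $0$ at $\partial G$.

We claim that:
\begin{equation}\label{dominated}
(dd^cf_j)^n\leq\omega_{u_j}^n\quad\text{on }G.
\end{equation}
First, $(dd^cf_j)^n$ vanishes near any point $x$ at which $f_j+e<u_j$. Indeed, by upper semicontinuity there is a $c>f_j(x)$ with $c+e\leq u_j$ near $x$. The function $\widehat{f_j}$ from (A) is non-positive by the maximum principle, so it is a competitor, and therefore equals $f_j$.

Next, fix $R\geq-\min_Xu_j$ and put $e_R:=\max\{e,-R\}$. Since $f_j\leq0$, we still have $f_j+e_R\leq u_j$. The set $Z:=\{f_j+e_R=u_j\}$ contains $\{f_j+e=u_j\}$, and so carries $(dd^cf_j)^n$. By multilinearity and (B):
\[
(dd^cf_j)^n\leq\one_Z\,(dd^cf_j+\omega_{e_R})^n=\one_Z\,\omega_{f_j+e_R}^n\leq\omega_{u_j}^n,
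\]
which is \eqref{dominated}.

Thus the $f_j$ lie in $\mathcal E_0(G)$ and have mass at most $V$, so $f:=\lim_jf_j$ lies in $\mathcal F(G)$. In the limit, we get $f+e\leq u\leq f-\rho$ and $(dd^cf)^n\leq\MA(u)$ on $G$. Finally, $u=\vp$ on $U$. We also have $\MA(u)=\MA(\vp)$ on $U$, as one sees from the approximations $(\max\{\vp,-j\})_U$ and $\max\{\vp,-j\}$, which agree there.
\end{proof}

\subsection{From a Ball to the Manifold}

In the opposite direction, the same domination of measures bounds the defect of a global envelope by the pluripolar mass of a local obstacle.

\begin{lem}\label{subextend}
Let $G$ be a ball and $g\in\mathcal F(G)$, and suppose that $\lambda_g(G)<M<V$. Then there is a $w\in\PSH(X,\omega)$ with $w\leq g+O(1)$ on $G$ and $\ell(w)\leq M$.
\end{lem}
\begin{proof}
For $C>0$, let $h_C:=\max\{g/C,-1\}$. By dominated convergence, we can fix $C$ so large that $\int_G(-h_C)(dd^cg)^n<M$. Take $g_j$ as in (D), and define continuous functions on $X$ by:
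\[
b_j:=\min\{0,\,g_j-\rho+C\}\ \text{ on }G,\qquad b_j:=0\ \text{ on }X\setminus G.
\]
Let $w_j$ be the largest $\omega$-psh function below $b_j$. These functions are bounded, and decrease with $j$.

By (A), $\omega_{w_j}^n$ is carried by $\{w_j=b_j\}$. A point of this set at which $w_j<0$ lies in $G$, and satisfies $w_j+\rho=g_j+C$. At such a point $g\leq g_j<-C$, and so $h_C=-1$. Since $w_j+\rho\leq g_j+C$ on all of $G$, (B) and (D) show that, for large $j$:
\[
\int_{\{w_j<0\}}\omega_{w_j}^n\leq\int_G(-h_C)(dd^cg_j)^n<M.
\]
As $M<V$, we must have $\sup_Xw_j=0$, and so $w:=\lim_jw_j$ is $\omega$-psh. It satisfies $w\leq g-\rho+C$ on $G$. By Lemma \ref{cutoff}:
\[
\int_X\np{\omega_w^n}\geq\lim_{j\to\infty}\int_X\theta_0(w_j)\,\omega_{w_j}^n\geq V-M.\qedhere
\]
\end{proof}

\begin{prop}\label{ascend}
Suppose that $\vp\in\PSH(X,\omega)$ satisfies $\vp\geq f+e$ on a ball $G$, where $f\in\mathcal D(G)$ is bounded above and $e$ has full mass with respect to some K\"ahler form on $X$. Then $L_\vp(K)\leq\lambda_f(K)$ for every compact $K\subset G$.
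\end{prop}
\begin{proof}
By moving a constant from $f$ to $e$, we may assume that $f<0$. Let $K\subset U\Subset G$ with $U$ open. It is enough to show that $L_\vp(K)\leq\lambda_f(\ov U)$, and since $L_\vp\leq V$, we may assume that $\lambda_f(\ov U)<V$.

Let $g\in\mathcal F(G)$ be the envelope in (C). We have $g\geq f$, with equality on $U$. Applying (E) to $A=\{g=-\infty\}\cap\ov U$, which is contained in $\{f=-\infty\}$, gives $\lambda_g(G)\leq\lambda_f(\ov U)$.

For small $\e>0$, Lemma \ref{subextend} applied to $g/(1-\e)$ produces $w\in\PSH(X,\omega)$ such that:
\[
(1-\e)w\leq f+O(1)\ \text{ on }U,\qquad\ell(w)\leq(1-\e)^{-n}\lambda_f(\ov U)+\e.
\]
By \eqref{negligible}, there is an $e_\e\in\PSH(X,\omega)$ with $\e e_\e\leq e$. Then $v:=(1-\e)w+\e e_\e$ is $\omega$-psh, and $v\leq\vp+O(1)$ on $U$. Multilinearity gives $\np{\omega_v^n}\geq(1-\e)^n\np{\omega_w^n}$, so that:
\[
L_\vp(K)\leq\ell(v)\leq V-(1-\e)^n(V-\ell(w)).
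\]
We conclude by letting $\e\to0$.
\end{proof}

\subsection{The Characterization}

It remains to assemble the pieces.

\begin{thm}\label{main}
For $\vp\in\PSH(X,\omega)$, the following are equivalent:
\begin{enumerate}
\item $\vp\in\DMA(X,\omega)$.
\item There is a finite Borel measure $\lambda$ on $X$ with $L_\vp(K)\leq\lambda(K)$ for all compact $K$.
\item Each point has a neighborhood $U$ on which $\vp\geq f+e$, for some $f\in\mathcal D(U)$ and $e\in\mathcal E(X,\omega)$.
\end{enumerate}
\end{thm}
\begin{proof}
The equivalence of (1) and (2) is contained in Proposition \ref{criterion}, and Proposition \ref{descend} shows that (1) implies (3). If (3) holds, then Proposition \ref{ascend} applies on every ball $G\Subset U$. Hence $L_\vp$ is locally dominated by a Radon measure, and (1) follows from Proposition \ref{criterion}.
\end{proof}

\begin{cor}\label{consequences}
Suppose that $\vp\in\DMA(X,\omega)$.
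\begin{enumerate}
\item If $\psi\in\DMA(X,\omega)$ and $0\leq t\leq1$, then $t\vp+(1-t)\psi\in\DMA(X,\omega)$.
\item If $\psi\in\PSH(X,\omega)$ is less singular than $\vp$, then $\psi\in\DMA(X,\omega)$ and $\nu_\psi\leq\nu_\vp$. In particular, $\max\{\vp,\psi\}\in\DMA(X,\omega)$ for all $\psi\in\PSH(X,\omega)$.
\item We have $\nu_\vp=\one_{\{\vp=-\infty\}}\MA(\vp)$. In particular, $\vp\in\mathcal E(X,\omega)$ if and only if $\MA(\vp)$ does not charge $\{\vp=-\infty\}$.
\item If $\vp$ is $\omega'$-psh for another K\"ahler form $\omega'$, then $\vp\in\DMA(X,\omega')$, with the same measure $\nu_\vp$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from condition (3) in Theorem \ref{main}, because $\mathcal D$ and $\mathcal E(X,\omega)$ are convex. Part (2) follows from Proposition \ref{criterion}, because $L_\psi\leq L_\vp$.

For the rest, let $U\Subset G$ be balls, and take $f$ and $e$ from Proposition \ref{descend}. By Proposition \ref{ascend}, $\nu_\vp\leq\lambda_f$ on $U$. On the other hand, $\lambda_f\leq\np{\omega_\vp^n}+\nu_\vp$ on $U$, and $\lambda_f$ is carried by a pluripolar set. Therefore:
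\[
\nu_\vp=\lambda_f\quad\text{on }U.
\]
Since $\vp\leq f-\rho$ on $U$, this measure is carried by $\{\vp=-\infty\}$. As $\nu_\vp(X)=\ell(\vp)$, this proves (3).

Finally, Proposition \ref{ascend} also applies on $(X,\omega')$, with the same $f$ and $e$. So the defect of $\vp$ with respect to $\omega'$ is dominated on $U$ by $\lambda_f=\nu_\vp$. By Proposition \ref{criterion}, $\vp\in\DMA(X,\omega')$, and the corresponding measure $\nu'_\vp$ satisfies $\nu'_\vp\leq\nu_\vp$. Exchanging $\omega$ and $\omega'$ gives equality.
\end{proof}

\section{Products of Lower Degree}

In this section, we ask whether membership in $\DMA(X,\omega)$ can be read off from the mass of $\np{\omega_\vp^{n-1}}$. We show that this gives a necessary condition, but not a sufficient one. When $n=2$, the condition says that $\omega_\vp$ charges no pluripolar set.

\subsection{A Necessary Condition}

\begin{prop}\label{inclusion}
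If $\vp\in\DMA(X,\omega)$, then $\int_X\np{\omega_\vp^{n-1}}\wedge\omega=V$.
\end{prop}
\begin{proof}
Fix $x\in X$. There is a smooth $\omega$-psh function $\gamma$ such that $\omega_\gamma$ vanishes near $x$. To see this, choose a local potential $p$ of $\omega$ with a strict minimum $p(x)=0$. For small $\kappa>0$, subtract $p$ from a regularized maximum of $p$ and $\kappa$, and extend the result by $0$.

Choose open sets $x\in U\Subset U'$ with $\omega_\gamma=0$ near $\ov{U'}$, and let $u$ and $e$ be as in Lemma \ref{confine}. These two functions agree near the support of $\omega_\gamma$. Using that non-pluripolar products are closed, and then the monotonicity of their masses, we get:
\[
\int_X\np{\omega_u^{n-1}}\wedge\omega=\int_X\np{\omega_u^{n-1}}\wedge\omega_\gamma=\int_X\np{\omega_e^{n-1}}\wedge\omega_\gamma\geq\int_X\np{\omega_e^n}=V.
\]
For any $v\in\PSH(X,\omega)$, the definition of the non-pluripolar product gives:
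\[
V-\int_X\np{\omega_v^{n-1}}\wedge\omega=\lim_{j\to\infty}\int_{\{v\leq-j\}}\omega_{\max\{v,-j\}}^{n-1}\wedge\omega.
\]
This limit is $0$ for $v=u$. Since $u=\vp$ on $U$, the part of the integral for $v=\vp$ which lies over $U$ also tends to $0$. Finitely many such sets $U$ cover $X$, so we are done.
\end{proof}

\subsection{A Counterexample to the Converse}

Our example is a limit of Green functions of the type studied in \cite{CG}, whose poles jump back and forth between two points. The recursion is in the spirit of Wermer's construction \cite{Wer}.

\begin{exmp}\label{drift}
Let $\omega$ be the Fubini-Study form on $\CP^2$, so that $V=1$. We use homogeneous coordinates $[x:y:w]$, and evaluate homogeneous polynomials on the unit sphere of $\C^3$. Let $H:=\{w=0\}$ and $p:=[1:1:0]$. For even $k$, set $\xi_k:=x$ and $q_k:=[0:1:0]$. For odd $k$, set $\xi_k:=y$ and $q_k:=[1:0:0]$.

We will construct homogeneous polynomials $P_k$, of degree $d_k$, such that $P_k|_H$ is a non-zero multiple of $\xi_k^{d_k}$. Given such a polynomial, the function:
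\[
\psi_k:=\frac{2}{d_k}\log\max\{|P_k|,|w|^{d_k}\}
\]
is $\omega$-psh, satisfies $\psi_k\geq\log|w|^2$, and is finite and continuous away from its only pole $q_k$. Off $q_k$, the current $d_k\,\omega_{\psi_k}$ is pulled back from $\CP^1$ by the map $[P_k:w^{d_k}]$, so $\omega_{\psi_k}^2=0$ there. Hence $\omega_{\max\{\psi_k,-t\}}^2$ is a probability measure supported in $\{\psi_k\leq-t\}$.

Start with $P_0:=x$. Once $P_k$ is known, we choose two numbers. First, take $t_k\geq k$, larger than the previous $t_j$, so that $\{\psi_k\leq-t_k\}$ lies within distance $2^{-k}$ of $q_k$. Second, take $r_k>0$, at most half of each previous $r_j$, so that every $\omega$-psh function $v$ with $\|v-\psi_k\|_{L^1}\leq r_k$ has Lelong number less than $2^{-k}$ at $p$. This is possible because $\psi_k$ is finite at $p$, and Lelong numbers are upper semicontinuous in $L^1$.

Now define:
\[
P_{k+1}:=P_k^Nw+\e\,\xi_{k+1}^D,\qquad D=d_{k+1}:=Nd_k+1,
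\]
where $N$ is large and $\e>0$ is small. Both $|P_k^Nw|$ and $|w|^D$ are at most $e^{D\psi_k/2}$, and so:
\[
\psi_{k+1}\leq\max\Big\{\psi_k,\ \frac2D\log\e\Big\}+\frac{2\log2}{D}.
\]
Also, for fixed $N$, dominated convergence shows that as $\e\to0$:
\[
\psi_{k+1}\longrightarrow\Big(1-\frac1D\Big)\psi_k+\frac1D\log|w|^2\qquad\text{in }L^1.
\]
Choosing first $N$ and then $\e$, we can thus arrange that:
\begin{equation}\label{steps}
\psi_{k+1}\leq\max\{\psi_k,-t_k\}+2^{-k}\qquad\text{and}\qquad\|\psi_{k+1}-\psi_k\|_{L^1}\leq r_k/2.
\end{equation}

By the first inequality in \eqref{steps}, the bounded functions $\vp_k:=\max\{\psi_k,-t_k\}+2^{1-k}$ decrease. Their limit $\vp$ is $\omega$-psh, since $\vp\geq\log|w|^2$. The measures $\omega_{\vp_k}^2$ converge to the Dirac mass at $[0:1:0]$ along even $k$, and to the Dirac mass at $[1:0:0]$ along odd $k$. Therefore $\vp\notin\DMA(\CP^2,\omega)$.

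On the other hand, since $\psi_k\geq\log|w|^2$ and $t_k\to\infty$, we have $\vp_k-\psi_k\to0$ in $L^1$. The second inequality in \eqref{steps} then gives $\|\vp-\psi_k\|_{L^1}\leq r_k$ for all $k$, so the Lelong number of $\vp$ at $p\in H$ is zero. By Siu's theorem \cite{Siu}, $\omega_\vp$ puts no mass on $H$. Since $\vp$ is locally bounded off $H$, we conclude that $\np{\omega_\vp}=\omega_\vp$, and so $\int_{\CP^2}\np{\omega_\vp}\wedge\omega=1$.
\end{exmp}

\end{document}
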